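\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Non-Archimedean stratifications for all boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

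\begin{abstract}
A t-stratification of a definable set in a valued field trivializes the set in $d$ directions on every ball that avoids the strata of dimension less than $d$. We prove that in every $1$-h-minimal field of equi-characteristic $0$, a single stratification does this on every \emph{box}, that is, on every product of balls with unrelated radii. In particular, it is a t-stratification for all diagonal norms at once.

The theorem is optimal in two respects. A set of norms admits common t-stratifications if and only if it lies in finitely many apartments. Moreover, the existence of ordinary t-stratifications in the plane already implies $1$-h-minimality.

As an application, every complex affine variety has a Whitney stratification whose initial degenerations, at all points and for all weights, are again Whitney stratifications.
\end{abstract}

\maketitle

\section{Introduction}

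Let $K$ be a Henselian valued field of equi-characteristic $0$ and let $X\subseteq K^n$ be definable. Under suitable hypotheses on the language, Halupczok \cite[Theorem~4.12]{Hal} constructed a \emph{t-stratification} reflecting $X$. This is a definable partition $K^n=S_0\cup\dots\cup S_n$, with $\dim S_d\le d$, such that $X$ and the strata are ``$d$-translatable'' on each ball contained in $S_d\cup\dots\cup S_n$. The last condition says that a definable risometry of the ball, i.e., a bijection preserving leading terms of differences, makes all these sets translation invariant in $d$ directions.

The theorem was extended to power-bounded $T$-convex fields by Garc\'ia Ram\'irez \cite{Gar2}, and to all $1$-h-minimal fields of equi-characteristic $0$ by Cluckers, Halupczok and Rideau-Kikuchi \cite[Theorem~5.5.3]{CHR}. In algebraically closed fields with analytic structure, Cubides Kovacsics and Halupczok \cite{CH} obtained more regular trivializations. Bradley-Williams and Halupczok \cite{BH} isolated the canonical information contained in a t-stratification.

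All of these results concern balls for one fixed norm, so the $n$ coordinates are observed at a common scale. Here we let the scales vary independently. A \emph{box} is a product $B=B_1\times\dots\times B_n$ of balls in $K$, each open or closed and each with its own radius. A box has its own notion of risometry (Definition~\ref{defn:trans}). If all its sides are closed, this is the notion obtained by rescaling it to the unit ball. The following is a simplified form of our main result, Theorem~\ref{thm:main}.

\begin{thm}\label{thm:A}
Suppose that the theory of $K$ is $1$-h-minimal. For every $\emptyset$-definable $X\subseteq K^n$, there is a $\emptyset$-definable partition $(S_i)_{i\le n}$ of $K^n$ with $\dim S_d\le d$ such that $(S_0,\dots,S_n,X)$ is $d$-translatable on every box contained in $S_d\cup\dots\cup S_n$.
\end{thm}

In the pure valued field language, the sets $S_0\cup\dots\cup S_d$ can be taken to be Zariski closed. The closest earlier statement about boxes that we know of is \cite[Theorem~5.6.1]{CHR}, on Taylor approximation on boxes avoiding a set of dimension less than $n$. In our terms, it concerns the open stratum only.

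For boxes of one given shape, Theorem~\ref{thm:A} follows from the theorem for balls by rescaling. But the strata obtained in this way depend on the scaling factors, and their union over all factors need not have small dimension. Boxes do impose new conditions on the strata. We write $\cO$ for the valuation ring.

\begin{ex}\label{ex:par}
Let $X$ be the parabola $y=x^2$. It is not $1$-translatable on any of the boxes $t\cO\times t^2\cO$, because after rescaling, its image in the residue field is again a parabola. Hence the stratum $S_0$ of Theorem~\ref{thm:A} must contain the origin. An ordinary t-stratification can avoid this, since we may move it by the maps $\sigma_c(x,y)=(x+c,\,y+2cx+c^2)$, $c\in\bbZ$, which preserve both $X$ and the norm.
\end{ex}

One would like to have a single stratification for \emph{all} norms. This is impossible. For $t$ of positive valuation, the sets $\sigma_c(t\cO\times t^2\cO)$ are pairwise disjoint, each is a ball for some norm, and the finite set $S_0$ would have to meet all of them. We determine exactly what is possible. An \emph{apartment} is the set of norms that are diagonal in a given basis.

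\begin{thm}\label{thm:B}
Suppose that the theory of $K$ is $1$-h-minimal, and let $\cN$ be any set of norms on $K^n$. The following are equivalent.
\begin{enumerate}
\item For every definable $X\subseteq K^n$, there is a definable partition which is a t-stratification reflecting $X$ for every norm in $\cN$.
\item $\cN$ is contained in a finite union of apartments.
\end{enumerate}
\end{thm}

The hypothesis on the theory cannot be weakened either. In fact it follows from a small part of the conclusion of Halupczok's original theorem. Below, $\RV$ is the leading term structure. Parameters from $\RV$ play the role of the ``small'' families of sets in \cite{Hal}.

\begin{thm}\label{thm:C}
Let $\cT$ be any theory of non-trivially valued fields of equi-characteristic $0$, possibly with extra structure. The following are equivalent.
\begin{enumerate}
\item $\cT$ is $1$-h-minimal.
\item The conclusion of Theorem~\ref{thm:main} holds in every model and every dimension.
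\item For every $K\models\cT$, every $A\subseteq K$ and every $(A\cup\RV)$-definable $X\subseteq K^2$, there is a finite $A$-definable $S_0\subseteq K^2$ such that $X$ is $1$-translatable on every closed ball disjoint from $S_0$.
\end{enumerate}
\end{thm}

Thus t-stratifications in the plane force Henselianity and the Jacobian property, both of which are consequences of $1$-h-minimality \cite{CHR}.

Finally, boxes have a classical meaning. Balls shrinking to a point see the tangent cone, whereas boxes see every weighted tangent cone. For a closed subvariety $Y\subseteq\bbC^n$, a point $a\in\bbC^n$ and a weight $w\in\bbZ^n$, let $Y^{a,w}$ be the fiber over $s=0$ of the Zariski closure of
\[
\{(s,x)\in\bbC^\times\times\bbC^n \mid a+(s^{w_1}x_1,\dots,s^{w_n}x_n)\in Y\}.
\]

\begin{thm}\label{thm:D}
For every closed subvariety $X\subseteq\bbC^n$, there are closed subvarieties $\emptyset=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_n=\bbC^n$ with $\dim Y_d\le d$ and the following property. For all $a$ and $w$, the sets $Y_d^{a,w}\setminus Y_{d-1}^{a,w}$ form a Whitney stratification of $\bbC^n$, and $X^{a,w}$ is a union of connected components of its strata.
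\end{thm}

The article is organized as follows. Section~\ref{sect:setting} contains the definitions and the results we quote. These include the existence of t-stratifications for balls, which we use and do not reprove. Section~\ref{sect:diag} treats boxes whose sides are all open or all closed, and Section~\ref{sect:mixed} treats the remaining boxes and completes the proof of the main theorem. Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in Sections~\ref{sect:norms}, \ref{sect:conv} and \ref{sect:whit}. Section~\ref{sect:open} contains two questions.

\section{The setting}\label{sect:setting}

\subsection{Basic notation}

Throughout, $K$ is a non-trivially valued field of equi-characteristic $0$. We write $v\colon K\to\Gamma\cup\{\infty\}$ for the valuation, $\cO$ for the valuation ring, $\cM$ for its maximal ideal, $k$ for the residue field, and $\rv\colon K\to\RV=\{0\}\cup K^\times/(1+\cM)$ for the leading term map. For $x\in K^n$ we put $v(x)=\min_i v(x_i)$. For $I\subseteq\{1,\dots,n\}$, we write $x_I=\pi_I(x)\in K^I$ for the coordinate projection.

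A \emph{norm} on $K^n$ is a map $N(x)=v(g^{-1}x)$ with $g\in\GL_n(K)$. An \emph{$N$-ball} is a set $\{x\mid N(x-a)>\gamma\}$ (open) or $\{x\mid N(x-a)\ge\gamma\}$ (closed), with \emph{radius} $\gamma\in\Gamma$. A \emph{ball} is a $v$-ball. The \emph{diagonal norms} are the norms
\[
N_w(x)=\min_i\,(v(x_i)-w_i),\qquad w\in\Gamma^n,
\]
and the \emph{apartment} of $g\in\GL_n(K)$ is $\{N_w\circ g^{-1}\mid w\in\Gamma^n\}$. A \emph{$g$-box} is the image of a box under $g$. The balls for diagonal norms are the boxes whose sides are all open or all closed.

The language is any expansion of the language of valued fields, and ``definable'' allows parameters. The sorts $\RV\eq$ are the quotients of $\emptyset$-definable subsets of powers of $\RV$ by $\emptyset$-definable equivalence relations. A finite tuple of subsets of $K^n$ and of maps $K^n\to\RV\eq$ is regarded as a single map $K^n\to\RV\eq$. The dimension of a definable subset of $K^n$ is the largest $d$ such that some coordinate projection of it to $K^d$ has non-empty interior. Algebraic closure $\acl$ is always taken inside $K$.

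\subsection{Translatability on boxes}

\begin{defn}\label{defn:trans}
Let $B$ be a $g$-box. For $z,z'\in K^n$, write $z\prec_B z'$ if there is $\lambda\in K$ with $\lambda z\in B-B$ and $\lambda z'\notin B-B$. A \emph{risometry} of $B$ is a bijection $\phi\colon B\to B$ with
\[
\phi(x)-\phi(y)-(x-y)\prec_B x-y\qquad\text{for all }x\ne y\text{ in }B.
\]
A map $\chi\colon K^n\to\RV\eq$ is \emph{$d$-translatable} on $B$ if there are a definable risometry $\phi$ of $B$ and a $d$-dimensional subspace $V\subseteq K^n$ such that $\chi(\phi(x))=\chi(\phi(y))$ whenever $x,y\in B$ and $x-y\in V$. We call $\phi$ a \emph{straightener along $V$}.
\end{defn}

These notions are invariant under affine automorphisms of $K^n$. If $B$ is an $N$-ball, then $z\prec_Bz'$ just means $N(z)>N(z')$. So for balls we recover \cite[Definition~3.1]{Hal}.

\begin{defn}
A \emph{stratification} is a definable partition $S=(S_i)_{0\le i\le n}$ of $K^n$ with $S_0$ finite and $\dim S_d\le d$. We write $S_{\ge d}=S_d\cup\dots\cup S_n$, and similarly $S_{\le d}$. We call $S$ a \emph{t-stratification reflecting $\chi$ for the norm $N$} if, for each $d$, $(S,\chi)$ is $d$-translatable on every $N$-ball contained in $S_{\ge d}$.
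\end{defn}

In \cite{Hal}, the whole of $K^n$ also counts as a ball. This imposes no condition if $S_0\ne\emptyset$, and moving a point into $S_0$ preserves all the other conditions.

\subsection{Hensel minimality}

A theory is \emph{$0$-h-minimal} \cite{CHR} if the following holds in every model $K$. For $A\subseteq K$ and every $(A\cup\RV)$-definable $X\subseteq K$, there is a finite $A$-definable $C\subseteq K$ which \emph{prepares} $X$, meaning that each ball disjoint from $C$ is contained in $X$ or disjoint from $X$. It suffices to test closed balls. By compactness, one $C$ prepares all members of an $A$-definable family indexed by $\RV^m$. This has the following consequences.
\begin{enumerate}
\item[(P1)] An $(A\cup\RV)$-definable subset of $K$ has finitely many non-interior points, and they lie in $\acl(A)$. A definable map $\RV^m\to K$ has finite image.
\item[(P2)] All points of a ball in $K$ disjoint from $\acl(A)$ have the same type over $\acl(A)\cup\RV$.
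\item[(P3)] If $a\in K^n$ and $c\in\acl(Aa)$, then $c=f(a)$ for some $(A\cup\RV)$-definable $f\colon K^n\to K$.
\end{enumerate}
Here (P3) holds because, on any finite set $Y\subseteq K$, the map $y\mapsto\rv(y-Y)$ is injective \cite[Lemma~2.15]{Hal}.

By \cite[Theorem~2.9.1]{CHR}, a theory is \emph{$1$-h-minimal} if and only if the following two conditions hold for every model $K$, every $A\subseteq K\cup\RV$ and every $A$-definable $f\colon K\to K$. The reader may take this as the definition.
\begin{enumerate}
\item[(T1)] There is a finite $A$-definable $C$ such that on each ball disjoint from $C$, the value $v(f(x)-f(y))-v(x-y)$ is the same for all $x\ne y$.
\item[(T2)] Only finitely many fibers of $f$ are infinite.
\end{enumerate}
Examples are pure Henselian valued fields, their analytic expansions, and power-bounded $T$-convex fields. A $1$-h-minimal theory is $0$-h-minimal, and it remains $1$-h-minimal when constants from $K\cup\RV$ are added.

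Let $K$ be a sufficiently saturated model of a $1$-h-minimal theory and let $A\subseteq K$ be small. We use the following results of \cite{CHR}.
\begin{enumerate}
\item[(H1)] (Proposition~5.3.4.) Algebraic closure has the exchange property and hence gives a dimension $\dim(a/A)$ for tuples. The dimension of an $(A\cup\RV)$-definable set is the maximum of $\dim(a/A)$ over its points. Taking the closure preserves dimension, and discrete definable sets are finite.
\item[(H2)] (Section~5.1, together with (H1).) Suppose that $a\in K^d$ and $\dim(a/A)=d$. Then every $(A\cup\RV)$-definable subset of $K^d$ containing $a$ is a neighborhood of $a$, and every $(A\cup\RV)$-definable function $K^d\to K$ is $C^1$ near $a$.
\item[(H3)] (Theorem~5.5.3, based on \cite[Theorem~4.12]{Hal}.) Every definable map $K^n\to\RV\eq$ is reflected by a t-stratification for the norm $v$ which is definable over the same parameters. The results of \cite[Sections~2 and~3]{Hal} apply in all models.
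\end{enumerate}

The theory is assumed to be $1$-h-minimal in Sections~\ref{sect:diag}--\ref{sect:norms}.

\section{One stratification for all diagonal norms}\label{sect:diag}

Here is the plan. By compactness, it suffices to prove $d$-translatability on a box $B$ that contains no point of dimension less than $d$ over the parameters. We rescale $B$ to a ball and apply (H3). This adds the scaling factors to the parameters, which might lower the dimension of some points of $B$. However, only the valuations of the factors are prescribed. We show that the points of minimal dimension in $B$ define only a small set of leading terms. Factors whose leading terms avoid this set do no harm.

In the next two subsections, $K$ is sufficiently saturated, $A\subseteq K$ is small, and $B=B_1\times\dots\times B_n$ is a box whose sides are all open or all closed. We let $w_i$ be the radius of $B_i$ and put
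\[
\delta(B/A)=\min\{\dim(a/A)\mid a\in B\}.
\]

\subsection{Points of minimal dimension}

\begin{lem}\label{lem:move}
Let $a\in B$ satisfy $\dim(a/A)=\delta(B/A)$, and let $b\in B$. Then some $a'\in B\cap\acl(Ab)^n$ has the same type as $a$ over $A\cup\RV$.
\end{lem}

\begin{proof}
Put $d=\dim(a/A)$; we may assume $d\ge1$. Call $I\subseteq\{1,\dots,n\}$ a \emph{basis} if $|I|=\dim(a_I/A)=d$. For each basis, (P3) gives an $(A\cup\RV)$-definable $h^I\colon K^I\to K^n$ with $h^I(a_I)=a$ and $\pi_I\circ h^I=\mathrm{id}$. By (H2), $h^I$ is $C^1$ near $a_I$. If $J$ is another basis, the identity $h^I=h^J\circ\pi_J\circ h^I$ holds at $a_I$ and hence near $a_I$. So all the derivatives $Dh^I(a_I)$ have the same $d$-dimensional image. Let $\Delta_I$ denote its Pl\"ucker coordinates; they are non-zero for bases $I$.

Fix a basis $I$ minimizing $v(\Delta_I)-\sum_{i\in I}w_i$. Suppose that $i\in I$, $j\notin I$, and that $J=(I\setminus\{i\})\cup\{j\}$ is a basis. Cramer's rule gives $\partial_ih^I_j(a_I)=\pm\Delta_J/\Delta_I$ and $\partial_jh^J_i(a_J)=\pm\Delta_I/\Delta_J$. Therefore
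\begin{equation}\label{eq:slope}
v(\partial_ih^I_j(a_I))\ge w_j-w_i,\qquad v(\partial_jh^J_i(a_J))\le w_i-w_j .
\end{equation}
Fix $i\in I$ and put $A'=Aa_{I\setminus\{i\}}$. For $j\notin I$, either $a_j\in\acl(A')$ or the above set $J$ is a basis.

\smallskip
\textbf{Claim.} $B_i\cap\acl(A')=\emptyset$.

\emph{Proof of the Claim.} Suppose that $c\in B_i\cap\acl(A')$. Some side $B_j$ is disjoint from $\acl(A')$, since otherwise $B$ would contain a point of dimension at most $d-1$ over $A$. Then $j\notin I$ and $J=(I\setminus\{i\})\cup\{j\}$ is a basis. Consider $f(y)=h^J_i(a_{I\setminus\{i\}},y)$, which satisfies $f(a_j)=a_i\ne c$. By (P2), $\rv(f(y)-c)$ is constant on $B_j$. By (T1) and (P1), all difference quotients of $f$ on $B_j$ have valuation $v(f'(a_j))$. With \eqref{eq:slope}, this gives
\[
v(a_i-c)<v(f(y)-a_i)\le w_i-w_j+v(y-a_j)\qquad\text{for }y\in B_j\setminus\{a_j\}.
\]
Choose $y$ with $v(y-a_j)-w_j=v(a_i-c)-w_i$. It lies in $B_j$, because $c\in B_i$ and the two sides are of the same kind. It violates the inequality, which proves the Claim.

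\smallskip
By the Claim and (P2), $a_i$ and $b_i$ have the same type over $\acl(A')\cup\RV$. Hence so do $a$ and $\tilde a=h^I(a_{I\setminus\{i\}},b_i)$. We check that $\tilde a\in B$. Let $j\notin I$. If $a_j\in\acl(A')$, then $\tilde a_j=a_j$. Otherwise, (T1) on $B_i$ and \eqref{eq:slope} give
\[
v(\tilde a_j-a_j)-w_j\ge v(b_i-a_i)-w_i,
\]
so $\tilde a_j\in B_j$.

Since $\tilde a$ has the same type as $a$ over $A\cup\RV$, the same maps $h^J$ and the same minimizing basis $I$ can be used for $\tilde a$. We may thus repeat the argument for each $i\in I$ in turn. We end with $a'=h^I(b_I)$, whose coordinates lie in $\acl(Ab)$ by (P1).
\end{proof}

\subsection{Generic rescaling}

\begin{lem}\label{lem:generic}
For every $\gamma\in\Gamma$, there is $t\in K$ with $v(t)=\gamma$ and $\delta(B/At)=\delta(B/A)$.
\end{lem}

\begin{proof}
Put $d=\delta(B/A)$ and fix $b\in B$. As $k$ is infinite, saturation gives $t$ with $v(t)=\gamma$ and $\rv(t)\notin\rv(\acl(Ab))$. Suppose that $\dim(a/At)<d$ for some $a\in B$. Then $d\le\dim(a/A)\le\dim(at/A)\le d$, so $\dim(a/A)=d$ and $t\in\acl(Aa)$. Write $t=f(a)$ as in (P3), and take $a'$ from Lemma~\ref{lem:move}. Then $\rv(t)=\rv(f(a'))\in\rv(\acl(Ab))$, a contradiction.
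\end{proof}

\begin{lem}\label{lem:trans}
If $\delta(B/A)\ge d$, then every $(A\cup\RV)$-definable $\chi\colon K^n\to\RV\eq$ is $d$-translatable on $B$.
\end{lem}

\begin{proof}
Applying Lemma~\ref{lem:generic} $n$ times, we find $t\in K^n$ with $v(t_i)=w_i$ and $\delta(B/At)\ge d$. Put $g=\diag(t)$. Then $g^{-1}B$ is a ball, and all its points have dimension at least $d$ over $At$. By (H3), $\chi\circ g$ is reflected by an $(At\cup\RV)$-definable t-stratification $S$. By (H1), $g^{-1}B\subseteq S_{\ge d}$. So $\chi\circ g$ is $d$-translatable on $g^{-1}B$, as required.
\end{proof}

\subsection{Construction of the strata}

Now let $K$ be an arbitrary model. Call a point of a set $Z\subseteq K^n$ \emph{$d$-regular} if near that point, and up to a permutation of the coordinates, $Z$ is the graph of a $C^1$ map on an open subset of $K^d$.

\begin{prop}\label{prop:diag}
Let $A\subseteq K$, let $\chi\colon K^n\to\RV\eq$ be $(A\cup\RV)$-definable, and let $g_1,\dots,g_r\in\GL_n(K)$ be $A$-definable. There is an $A$-definable stratification $S$ which is a t-stratification reflecting $\chi$ for every norm in the apartments of $g_1,\dots,g_r$. Moreover, each $S_{\le d}$ is closed and each point of $S_d$ is $d$-regular.
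\end{prop}

\begin{proof}
We begin with two observations, which we prove in a sufficiently saturated elementary extension.

First, for any $(A\cup\RV)$-definable $\chi'$ and any $d\ge1$, there is an $A$-definable set $Z$ of dimension less than $d$ such that $\chi'$ is $d$-translatable on each ball for a diagonal norm that is disjoint from $Z$. Indeed, for a fixed formula $\theta$, it is a first-order condition on $B$ that some instance of $\theta$ defines a straightener of $\chi'$ on $B$ along a $d$-dimensional space. By Lemma~\ref{lem:trans} and (H1), one of these conditions holds whenever $B$ avoids all $A$-definable sets of dimension less than $d$. By compactness, one set $Z$ and finitely many $\theta$ suffice. The resulting statement is first order, so it also holds in $K$.

Second, if $Z$ is $A$-definable and $\dim Z\le d$, then the points of $Z$ that are not $d$-regular form a set of dimension less than $d$. To see this, let $a\in Z$ satisfy $\dim(a_I/A)=|I|=d$. The fiber of $Z$ over $a_I$ is finite by (H1). By (P3) it consists of distinct points $h_1(a_I),\dots,h_m(a_I)$, for some $(A\cup\RV)$-definable maps $h_j$. By (H2), these maps are $C^1$ near $a_I$ and enumerate the nearby fibers as well. Hence $a$ is $d$-regular.

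Now put $Z_n=K^n$. Given $Z_d,\dots,Z_n$ with $d\ge1$, let $\chi_d=(\chi,Z_d,\dots,Z_n)$. Apply the first observation to each $\chi_d\circ g_\ell$ and the second to $Z_d$. This gives a closed $A$-definable set $Z_{d-1}$ of dimension less than $d$ with two properties. It contains the points of $Z_d$ that are not $d$-regular, and $\chi_d$ is $d$-translatable on every $N$-ball disjoint from it, for every $N$ in our apartments.

Put $S_d=Z_d\setminus(Z_0\cup\dots\cup Z_{d-1})$. The set $S_{\ge d}$ is disjoint from $Z_0,\dots,Z_{d-1}$, so on it $(S,\chi)$ is a function of $\chi_d$. All assertions follow.
\end{proof}

\section{Boxes with open and closed sides}\label{sect:mixed}

A box such as $\cO\times\cM$ is an increasing union of closed boxes of varying shapes. We will choose straighteners on these closed boxes canonically and show that they converge. The canonical choice adapts the construction in the proof of \cite[Proposition~3.19]{Hal}. We need its explicit form, so we give it in full.

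In Subsections~\ref{subsect:can} and \ref{subsect:lim}, $S$ is a t-stratification reflecting $\chi$ for all diagonal norms. We assume that at each $y\in S_e$, the stratum has an $e$-dimensional tangent space $T_y$, depending definably on $y$. This holds for the stratification of Proposition~\ref{prop:diag}, and it is preserved by linear changes of coordinates.

\subsection{Canonical risometries}\label{subsect:can}

Fix a diagonal norm $N=N_w$. In this subsection, ``ball'' means $N$-ball. The results of \cite{Hal} apply after a diagonal rescaling. Write $z\sim z'$ if $z=z'$ or $N(z-z')>N(z)$. A risometry between two subsets of $K^n$ is a bijection $\psi$ with $\psi(x)-\psi(y)\sim x-y$ for all $x,y$. We say that $\psi$ \emph{moves along} a vector $z$ if $\psi(x)-x\sim z$ for all $x$.

Let $B$ be a ball and let $S_e$ be the lowest stratum meeting it. A \emph{direction space} of $B$ is an $e$-dimensional subspace $V$ along which $(S,\chi)$ has a straightener on $B$. After rescaling, the direction spaces are exactly the lifts of one subspace of $k^n$ \cite[Section~3]{Hal}. A set $I$ \emph{exhibits} $B$ if $\pi_I$ maps $V$ isometrically onto $K^I$, the latter being normed with the weights $w_I$. In that case
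\begin{equation}\label{eq:orth}
N(y+z)=\min(N(y),N(z))\qquad\text{for }y\in\ker\pi_I,\ z\in V,
\end{equation}
and we call each non-empty fiber $F=B\cap\pi_I^{-1}(u)$ an \emph{$I$-slice}. We need the following facts from \cite{Hal}.
\begin{enumerate}
\item[(S1)] The sets $S_{|I|+j}\cap F$ form a t-stratification of $F$ reflecting $\chi$. The set $F_0:=S_{|I|}\cap F$ is finite and non-empty (Lemmas~3.10 and~3.16).
\item[(S2)] The straightener along $V$ can be chosen to preserve $\pi_I$ (Lemma~3.6).
\item[(S3)] Suppose that a ball $\hat D\subseteq B$ meets $F$ in $D\ne\emptyset$. Then a set $J\supseteq I$ exhibits $\hat D$ if and only if $J\setminus I$ exhibits $D$ with respect to the t-stratification of $F$ (Lemma~3.9 and the proof of Lemma~3.16).
\item[(S4)] Between two finite sets there is at most one risometry. A definable risometry from a ball onto a subset of a translate of that ball has the whole translate as its image (Lemmas~2.15 and~2.33).
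\end{enumerate}
We add one more.
\begin{enumerate}
\item[(S5)] For $y\in B\cap S_e$, the tangent space $T_y$ is a direction space of $B$. Hence $I$ exhibits $B$ if and only if it minimizes $v(\Delta_I)-\sum_{i\in I}w_i$ among the $e$-element sets, where the $\Delta_I$ are the Pl\"ucker coordinates of $T_y$.
\end{enumerate}
Indeed, let $\phi$ be a straightener along $V$. For small $z\in V$, the point $y'=\phi(\phi^{-1}(y)+z)$ lies in $S_e$ and satisfies $y'-y\sim z$. So every vector of $V$ is $\sim$-equivalent to a vector of $T_y$. The dimensions agree, so after rescaling the two spaces have the same residue.

A \emph{morphism} between two $I$-slices is a definable risometry respecting $(S,\chi)$. The slices may come from different balls. They are \emph{equivalent} if a morphism exists. By (S2), if $F$ and $F+z$ are $I$-slices of one ball and $z\in V$, then there is a morphism $F\to F+z$ moving along $z$, namely the conjugate of the translation by the straightener.

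Fix an ordering of the subsets of $\{1,\dots,n\}$. For equivalent $I$-slices $F,F'$ and $x\in F$, we define $\tau_{F,F'}(x)$ by descending recursion on $|I|$, as follows.
\begin{itemize}
\item Let $\beta\colon F_0\to F_0'$ be the unique risometry. If $x\in F_0$, put $\tau_{F,F'}(x)=\beta(x)$.
\item Otherwise, let $\rho=\max_{s\in F_0}N(x-s)$. Let $h$ be the average of $\beta(s)-s$ over those $s\in F_0$ which attain the maximum.
\item Let $\hat D=\{y\in K^n\mid N(y-x)>\rho\}$, and let $J$ be the first set that contains $I$ and exhibits $\hat D$.
\item Let $G$ be the $J$-slice of $\hat D$ through $x$. Put $\tau_{F,F'}(x)=\tau_{G,G+h}(x)$.
\end{itemize}
Here $J$ exists and is strictly larger than $I$, by (S1) and (S3).

\begin{lem}\label{lem:tau}
The map $\tau_{F,F'}$ is well defined and is a morphism $F\to F'$. Moreover:
\begin{enumerate}
\item[(a)] $\tau_{F',F''}\circ\tau_{F,F'}=\tau_{F,F''}$;
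\item[(b)] if some morphism $F\to F'$ moves along $z$, then so does $\tau_{F,F'}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use descending induction on $|I|$; for $|I|=n$, slices are points. Let $\psi\colon F\to F'$ be a morphism, and write $\tau=\tau_{F,F'}$. On $F_0$ we have $\psi=\beta=\tau$.

Take $x\in F\setminus F_0$, with $\rho,h,\hat D,J$ as above. Then $D=\hat D\cap F$ is the maximal ball around $x$ in $F\setminus F_0$, and these data depend only on $D$. For each $s\in F_0$ nearest to $x$, we have $N(\psi(x)-x-(\beta(s)-s))>\rho$. Averaging, which is allowed in residue characteristic $0$, gives $N(\psi(x)-x-h)>\rho$. So $D':=\psi(D)$ equals $D+h$.

If $\phi_D$ is a straightener on $D$, then $y\mapsto\psi(\phi_D(y-h))$ is one on $D'$. Hence $D$ and $D'$ have a common direction space $W\subseteq\ker\pi_I$. By (S3), the recursion selects the same set $J$ for both. In particular, for each fiber $G$ of $\pi_J$ on $D$, both $G$ and $G'=G+h$ are $J$-slices.

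To see that they are equivalent, let $\phi$ be a straightener on $D'$ along $W$ preserving $\pi_J$, and let $p\colon D'\to G'$ be the affine projection along $W$. The map
\[
\psi_G=\phi\circ p\circ\phi^{-1}\circ\psi\colon G\to G'
\]
respects $(S,\chi)$. The linear part of $p$ fixes $\ker\pi_J$, and it does not decrease $N$, by \eqref{eq:orth}. So $\psi_G(x)-\psi_G(y)\sim x-y$ for $x,y\in G$. By (S4), $\psi_G$ is a morphism. Thus $\tau$ is well defined, and by induction it is a definable bijection respecting $(S,\chi)$.

Under composition, nearest points correspond to nearest points, the vectors $h$ add, and $J$ does not change. So (a) follows by induction. For (b), suppose that $\psi$ moves along $z$. If $z=0$, then $h=0$ and $\psi_G=\mathrm{id}$. If $z\neq0$, then $h\sim z$, and for $x\in G$ we have
\[
N(\psi_G(x)-\psi(x))=N\big(\pi_J(x+h-\psi(x))\big)>N(z).
\]
In both cases $\psi_G$ moves along $z$, and (b) follows by induction.

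It remains to show that $\tau(x)-\tau(y)\sim x-y$. The maps $\tau$ and $\psi$ agree on $F_0$ and send each $D$ onto the same ball. If $x$ and $y$ do not lie in a common $D$, this gives $\tau(x)-\tau(y)\sim\psi(x)-\psi(y)\sim x-y$.

Otherwise, let $G_1\ni x$ and $G_2\ni y$ be their $J$-slices. There is $z\in W$ with $G_1=G_2+z$, and then $G_1'=G_2'+z$. Put $y_1=\tau_{G_2,G_1}(y)$. By (a), $\tau(y_1)=\tau_{G_2',G_1'}(\tau(y))$. So (b) gives $y_1-y\sim z\sim\tau(y_1)-\tau(y)$. By induction, $\tau(x)-\tau(y_1)\sim x-y_1\in\ker\pi_J$. We add these two relations, which is justified by \eqref{eq:orth} for $W$ and $J$.
\end{proof}

Now let $B$ be a ball with direction space $V$, exhibited by $I$, and let $a\in B$. Write $F(x)$ for the $I$-slice of $B$ through $x$, and let $\pr\colon B\to F(a)$ be the projection along $V$. Then
\begin{equation}\label{eq:phi}
\phi(x)=\tau_{F(a),F(x)}(\pr(x))
\end{equation}
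is a straightener along $V$. Indeed, it maps each slice bijectively to itself, and $(S,\chi)\circ\phi=(S,\chi)\circ\pr$. For $x,y\in B$, write $x-y=(\pr(x)-\pr(y))+z$ with $z\in V$, and put $y_1=\tau_{F(y),F(x)}(\phi(y))$. By Lemma~\ref{lem:tau}, $\phi(x)-y_1\sim\pr(x)-\pr(y)$ and $y_1-\phi(y)\sim z$. So $\phi$ is a risometry by \eqref{eq:orth}. Its inverse is
\begin{equation}\label{eq:phiinv}
\phi^{-1}(x)=\tau_{F(x),F(a)}(x)+x-\pr(x).
\end{equation}

\subsection{Passing to the limit}\label{subsect:lim}

\begin{prop}\label{prop:mixed}
$(S,\chi)$ is $d$-translatable on every box $B\subseteq S_{\ge d}$.
\end{prop}

\begin{proof}
If $\Gamma$ has a least positive element, every ball is closed and there is nothing to prove. So let $\Gamma$ be dense. Increasing $d$, we may assume that there is $a\in B\cap S_d$. After rescaling and permuting the coordinates, $B=a+\cO^m\times\cM^{n-m}$.

For $\eps\in\Gamma_{>0}$, let $N_\eps$ be the diagonal norm with weight $0$ on the first $m$ coordinates and weight $\eps$ on the others. The balls $B_\eps=\{x\mid N_\eps(x-a)\ge0\}$ increase to $B$ as $\eps$ decreases. Below, ``eventually'' means ``for all sufficiently small $\eps>0$''. Any comparison between two expressions $\gamma+j\eps$, with $\gamma\in\Gamma$ and $j\in\bbZ$, has an eventually constant outcome.

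Let $z\neq0$, and let $\alpha,\alpha'$ be the valuations of its two blocks of coordinates. Then $\lambda z\in B-B$ means $v(\lambda)\ge-\alpha$ if $\alpha<\alpha'$, and $v(\lambda)>-\alpha'$ otherwise. In these two cases, $N_\eps(z)$ is eventually $\alpha$ and $\alpha'-\eps$, respectively. It follows that
\begin{equation}\label{eq:prec}
z\prec_Bz'\iff N_\eps(z)>N_\eps(z')\text{ eventually}.
\end{equation}

Call a family $F_\eps$ of $I$-slices for $N_\eps$ \emph{stable} if all its members lie in one fiber of $\pi_I$ and if, for each $y\in K^n$, the truth value of $y\in F_\eps$ is eventually constant.

\smallskip
\textbf{Claim.} Let $F_\eps,F'_\eps$ be stable families of equivalent $I$-slices, and suppose that $x\in F_\eps$ eventually. Then $\tau_{F_\eps,F'_\eps}(x)$ is eventually constant.

\emph{Proof of the Claim.} We follow the recursion. Let $E(x)$ be the set of points that are isolated in $S_{|J|}\cap\pi_J^{-1}(x_J)$ for some $J$. This set is finite by (H1), and it does not depend on $\eps$. By (S1), it contains $G_0$ for every slice $G$ through $x$, for any of our norms.

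In particular, $(F_\eps)_0$ is eventually constant, and the same argument applies to $(F'_\eps)_0$. Hence the bijection $\beta$, the set of points nearest to $x$, and the vector $h$ are eventually constant. We may assume that $x\notin(F_\eps)_0$. With $s$ one of the nearest points, we have $\hat D_\eps=\{y\mid N_\eps(y-x)>N_\eps(s-x)\}$, so membership of any given point in $\hat D_\eps$ is eventually constant.

The lowest stratum meeting $\hat D_\eps$ meets it in a point of $E(x)$. Since $E(x)$ is finite, this point can eventually be chosen independently of $\eps$. By (S5), $J$ is eventually constant. So the $J$-slices $G_\eps$ and $G_\eps+h$ form stable families, and the Claim follows by descending induction on $|I|$.

\smallskip
By (S5), $V=T_a$ is a direction space of every $B_\eps$, and eventually one set $I$ exhibits all of them. Let $\phi_\eps$ be the straightener \eqref{eq:phi} on $B_\eps$. It is definable uniformly in $\eps$, because each step of the recursion is first order. The projection $\pr$ does not depend on $\eps$. By the Claim, \eqref{eq:phi} and \eqref{eq:phiinv}, both $\phi_\eps(x)$ and $\phi_\eps^{-1}(x)$ are eventually constant for each $x\in B$.

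Let $\phi(x)$ be the eventual value of $\phi_\eps(x)$. Then $\phi$ is a definable bijection of $B$, and $(S,\chi)\circ\phi$ is invariant along $V$. By \eqref{eq:prec}, $\phi$ is a risometry of $B$.
\end{proof}

\subsection{The main theorem and its corollaries}

\begin{thm}\label{thm:main}
Let $K$ be a model of a $1$-h-minimal theory of equi-characteristic $0$. Let $A\subseteq K$, let $\chi\colon K^n\to\RV\eq$ be $(A\cup\RV)$-definable, and let $g_1,\dots,g_r\in\GL_n(K)$ be $A$-definable. Then there is an $A$-definable stratification $S$ of $K^n$ such that for each $d$:
\begin{enumerate}
\item $S_{\le d}$ is closed and every point of $S_d$ is $d$-regular;
\item $(S,\chi)$ is $d$-translatable on every $g_\ell$-box contained in $S_{\ge d}$, for all $\ell\le r$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $S$ from Proposition~\ref{prop:diag}, and apply Proposition~\ref{prop:mixed} to $g_\ell^{-1}S$ and $\chi\circ g_\ell$ for each $\ell$.
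\end{proof}

\begin{cor}\label{cor:alg}
If the language is that of pure valued fields, each $S_{\le d}$ can be chosen to be the set of $K$-points of a closed variety over $\bbQ(A)$ of dimension at most $d$.
\end{cor}

\begin{proof}
In the proof of Proposition~\ref{prop:diag}, we may enlarge $Z_{d-1}$ to any closed $A$-definable set of dimension less than $d$ before continuing. By \cite[Lemma~6.3]{Hal}, we can use a variety.
\end{proof}

\begin{cor}
Let $\cT$ be $1$-h-minimal, and suppose that a formula without parameters defines a map $\chi\colon K^n\to\RV\eq$ in each model. Then there are formulas defining a partition $S$, and a finite $\cT_0\subseteq\cT$, such that the following holds in each valued field satisfying $\cT_0$: $\dim S_d\le d$, and $(S,\chi)$ is $d$-translatable on every box in $S_{\ge d}$. For pure valued fields, this covers all Henselian fields of sufficiently large residue characteristic.
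\end{cor}

\begin{proof}
We argue as in \cite[Corollary~4.13]{Hal}. Apply Theorem~\ref{thm:main} in a sufficiently saturated model of a completion of $\cT$. By saturation, finitely many formulas provide straighteners for all boxes, so the conclusion follows from one sentence of that completion. By compactness, a finite subset of $\cT$ implies a finite disjunction of such sentences. Define $S$ by cases, according to the first of them that holds.
\end{proof}

\section{Which norms can be treated together}\label{sect:norms}

We now prove Theorem~\ref{thm:B}. The implication (2)~$\Rightarrow$~(1) is contained in Proposition~\ref{prop:diag}. For the converse, we write norms in triangular form and show that the off-diagonal entries can be taken from a finite set. A triangular reduction of this kind is used by Hrushovski and Loeser to diagonalize $\Gamma$-internal families of lattices over algebraically closed fields; see \cite{HL} and \cite[Section~4]{Hru}. In our situation, the finiteness comes from stratifying cylinders over a parabola.

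\begin{lem}\label{lem:cyl}
Let $Z\subseteq K\times K^e$ be definable with $\dim Z\le e$. For a closed ball $b\subseteq K$, let $Z(b)$ be the projection of $Z\cap(b\times K^e)$ to $K^e$. Let $\cB$ be the set of those $b$ for which there is $\rho\in\Gamma$ such that $Z(b)$ meets every closed ball of radius $\rho$. Then some finite subset of $K$ meets every $b\in\cB$.
\end{lem}

\begin{proof}
The case $e=0$ is trivial. Let $K^*\succ K$ be sufficiently saturated, and let $\rho^*$ be an element of its value group below all of $\Gamma$. Call a closed ball $D\subseteq(K^*)^j$ of radius $\rho^*$ \emph{generic} if $\delta(D/K)=j$. By Lemma~\ref{lem:trans}, every map to $\RV\eq$ definable over $K$ and leading terms is constant on a generic ball.

Generic balls exist, by induction on $j$, starting from the point $(K^*)^0$. Indeed, let $D$ be generic. By (P3) and the constancy just noted, the small set $v(\acl(Ku))$ is the same for all $u\in D$. Choose $c$ with $v(c)$ below this set and below $\rho^*$. Then $D\times\{x\mid v(x-c)\ge\rho^*\}$ is generic.

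Fix a generic ball $D\subseteq(K^*)^e$ and a point $u\in D$. By (H1), the fiber $Z_u\subseteq K^*$ is finite, say of size $m$. For $b\in\cB$, the set $Z(b)$, interpreted in $K^*$, meets $D$ and therefore contains $D$. So $Z_u$ meets $b(K^*)$. It follows that $\cB$ does not contain $m+1$ pairwise disjoint balls.

We return to $K$. The family $\cB$ is definable. Let $U_\gamma$ be the union of its members of radius $\gamma$, of which there are at most $m$. Let $C\ne\emptyset$ be a finite set preparing every $U_\gamma$. Suppose that $b\in\cB$ has radius $\gamma$ and is disjoint from $C$. Then the maximal ball $b'\supseteq b$ disjoint from $C$ lies in $U_\gamma$. As $k$ is infinite, a ball strictly containing $b$ contains infinitely many closed balls of radius $\gamma$. Hence $b'=b$. Distinct maximal balls are disjoint, so at most $m$ members of $\cB$ miss $C$. Add a point of each of them to $C$.
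\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, (1) $\Rightarrow$ (2)]
For a norm $N$, put $\Lambda_N=\{x\mid N(x)\ge0\}$. Say that independent linear forms $x_1,\dots,x_m$ are \emph{adapted} to $N$ if they map $\Lambda_N$ onto a product $\prod_j\alpha_j\cO$. For $m=n$, this means that $N$ is diagonal in these coordinates. Any single non-zero form is adapted to every norm. By induction, it suffices to prove the following: if $m<n$ and $x_1,\dots,x_m$ are adapted to all $N\in\cN$, then there are finitely many forms such that for each $N\in\cN$, one of them extends $x_1,\dots,x_m$ to an adapted system.

Complete the forms to coordinates $(x_1,\dots,x_m,y,u_1,\dots,u_e)$. Let $N\in\cN$. The image of $\Lambda_N$ under $(x,y)$ is a free module which surjects onto $\prod_j\alpha_j\cO$. It therefore has the form
\[
\Big\{(x,y)\ \Big|\ x_j\in\alpha_j\cO\text{ for all }j,\quad y-\sum_js_jx_j\in\beta\cO\Big\}
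\]
with $s_j\in K$ and $\beta\in K^\times$. Put $b_j(N)=s_j+(\beta/\alpha_j)\cO$. Whenever $c_j\in b_j(N)$ for all $j$, the form $y-\sum_jc_jx_j$ gives an adapted extension. So it suffices to find, for each $i\le m$, a finite set meeting all the balls $b_i(N)$.

Fix $i$. Apply (1) to
\[
X=\{(x,y,u)\mid y=x_i^2/2,\ \ x_j=0\text{ for }j\ne i\},
\]
and let $S$ be the resulting stratification. Given $N\in\cN$, put $r=\beta/\alpha_i$ and $\lambda=\beta/\alpha_i^2$, so that $\lambda\alpha_i=r$ and $\lambda\beta=r^2$. Let $p\in X$ be any point with $x_i(p)=s_i$, and consider the $N$-ball $B=p+\lambda\Lambda_N$. Its image under $x_i$ is $b_i(N)$.

We claim that $X$ is not $(e+1)$-translatable on $B$. The functions
\[
\xi_j=\frac{x_j-x_j(p)}{\lambda\alpha_j},\qquad
\eta=\frac{y-y(p)-\sum_js_j(x_j-x_j(p))}{r^2}
\]
map $B$ onto $\cO^{m+1}$, so they extend to affine coordinates identifying $B$ with $\cO^n$. In these coordinates, $X$ is given by $\eta=\xi_i^2/2$ and $\xi_j=0$ for $j\ne i$. The set $\res(X\cap\cO^n)\subseteq k^n$ is given by the same equations, and the translations preserving it form a space of dimension $e$. A risometry of $\cO^n$ induces a translation of $k^n$. So a straightener along $V$ would make this set invariant under $\res(V\cap\cO^n)$, which forces $\dim V\le e$.

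Consequently $B$ meets $S_{\le e}$. Here $u(p)\in K^e$ is arbitrary, while $u(\lambda\Lambda_N)$ is bounded and independent of $p$. Thus $b_i(N)$ belongs to the family $\cB$ of Lemma~\ref{lem:cyl}, where $Z$ is the image of $S_{\le e}$ under $(x_i,u)$. That lemma finishes the proof.
\end{proof}

\section{t-stratifications imply Hensel minimality}\label{sect:conv}

We now prove Theorem~\ref{thm:C}. The implication (1)~$\Rightarrow$~(2) is Theorem~\ref{thm:main}, and (2)~$\Rightarrow$~(3) is trivial. For the rest of this section we assume only (3). We write $\pi\colon K^2\to K$ for the first projection.

\subsection{Unary sets and graphs}

\begin{lem}
$\cT$ is $0$-h-minimal. In particular, (P1)--(P3) hold.
\end{lem}

\begin{proof}
Let $X\subseteq K$ be $(A\cup\RV)$-definable, and apply (3) to $X\times\{0\}$. Let $D$ be a closed ball that is disjoint from $\pi(S_0)$ and contains some $x\in X$. We must show that $D\subseteq X$. There is a straightener $\phi$ along a line $V$ on the ball $B=D\times(D-D)$. Put
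\[
L=\phi^{-1}(D\times\{0\}),\qquad L'=(\phi^{-1}(x,0)+V)\cap B.
\]
Then $\phi(L')\subseteq X\times\{0\}$, so $L'\subseteq L$. As $\phi$ is a risometry, all chords of $L$ have slope in $\cM$. Hence $\pi$ is injective on $L$. Also $V$ has slope in $\cM$, so $\pi(L')=D$. It follows that $L'=L$, and thus $D\subseteq X$.
\end{proof}

The next lemma is proved by the argument of \cite[Lemmas~2.31--2.33]{Hal}. We repeat it because our hypotheses are weaker.

\begin{lem}\label{lem:onto}
Let $D\subseteq K$ be a closed ball and let $\psi\colon D\to D$ be definable, with $\rv(\psi(x)-\psi(y))=\rv(x-y)$ for all $x,y$. Then $\psi$ is surjective.
\end{lem}

\begin{proof}
Suppose that $c\in D\setminus\psi(D)$. The balls $b_x=\{y\mid v(y-x)\ge v(\psi(x)-c)\}$, $x\in D$, meet pairwise. So they form a chain, which we can index by the radius. One finite set $C$ prepares all of them. Either the chain has a least member, or every member meets $C$. In both cases there is a common point $x_0$. For $x_1=x_0+c-\psi(x_0)\in D$, we have $v(\psi(x_1)-c)>v(x_1-x_0)$. So $x_0\notin b_{x_1}$, a contradiction.
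\end{proof}

For $f\colon K\to K$ and $x\ne y$, put $q_f(x,y)=(f(x)-f(y))/(x-y)$.

\begin{lem}\label{lem:graph}
Let $f\colon K\to K$ be definable. Suppose that its graph meets a closed ball $B=D\times E$ and is $1$-translatable on $B$. Then one of the following holds.
\begin{enumerate}
\item[($\alpha$)] On $D$, the function $q_f$ takes values in $\cO$ and has constant residue.
\item[($\beta$)] For each $x\in D$ with $f(x)\in E$, there is $h\colon E\to D$ with $f\circ h=\mathrm{id}$ and $h(f(x))=x$, such that $v(h(y)-h(y'))>v(y-y')$ for $y\ne y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi$ be a straightener along the line $V$, and let $p\in B$ lie on the graph. The set $L=(\phi^{-1}(p)+V)\cap B$ is mapped into the graph by $\phi$.

Suppose that $V$ has slope $\mu\in\cO$. Then $\pi$ identifies $L$ with $D$, and Lemma~\ref{lem:onto} applies to $\pi\circ\phi|_L$. So $\phi(L)$ is the entire graph over $D$. Its chords have slopes in $\mu+\cM$, which is ($\alpha$).

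Otherwise, the same argument with the second projection shows that $\phi(L)=\{(h(y),y)\mid y\in E\}$, with $h$ as in ($\beta$).
\end{proof}

\subsection{The Jacobian property}

\begin{proof}[Proof of Theorem~\ref{thm:C}, (3) $\Rightarrow$ (1)]
We verify (T1) and (T2). We may work in a sufficiently saturated model, with a small set $A=\acl(A)\subseteq K$ and an $(A\cup\RV)$-definable $f\colon K\to K$. Passing to the algebraic closure is harmless, since a finite set of algebraic elements is contained in a finite set definable over the original parameters.

For $x\in K\setminus A$, let $P$ be the intersection of the chain of balls
\[
b_c=\{y\mid\rv(y-c)=\rv(x-c)\},\qquad c\in A.
\]
The set $P$ is disjoint from $A$, and with any two points it contains the smallest closed ball around them. By (P2), all its points have the same type over $A\cup\RV$. We refer to this as \emph{homogeneity}.

\smallskip
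\textbf{Claim 1.} If $f$ is constant near $x\notin A$, then $f(x)\in A$.

\emph{Proof of Claim 1.} By homogeneity, $f$ is locally constant on $P$. We first show that $f$ is constant on each closed ball $D_0\subsetneq P$. Suppose not. Let $\rho$ be the radius of $D_0$, and let $\gamma\ne\infty$ be a value of $v(q_f)$ on $D_0$. By homogeneity, for \emph{every} $y\in P$ there is $y'$ with $v(y-y')\ge\rho$ and $v(q_f(y,y'))=\gamma$.

Choose $t$ with $v(t)=-\gamma$, and apply (3), over $At$, to the graph of $tf$. Since $D_0\neq P$, the set $P$ contains infinitely many closed balls of radius $\rho$. One of them, say $D$, misses $\pi(S_0)$. Apply Lemma~\ref{lem:graph} to $tf$ on a ball $D\times E$ meeting its graph. Case ($\alpha$) is impossible, because on $D$, $q_{tf}$ takes both the value $0$ and a unit value. Case ($\beta$) is impossible, because $h$ would be continuous and $tf\circ h=\mathrm{id}$ would be locally constant.

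If $P$ is not a closed ball, it follows that $f$ is constant on $P$. By saturation, $f$ is then constant on some $b_c$. If $P$ is a closed ball, saturation gives $P=b_c$ for some $c$. In this case $f|_P$ factors through a definable map $P\to k$, so it has finite image by (P1). Either way, $f(b_c)$ is a finite $(A\cup\RV)$-definable set. By (P1), it is contained in $A$.

\smallskip
Claim~1 gives (T2). Indeed, an infinite fiber has an interior point outside $A$, so the corresponding value lies in $A$. These values form a small definable set, which is finite by saturation.

Claim~1 also gives the exchange property. Suppose that $z\in\acl(At)\setminus A$ with $t\in K$, and write $z=g(t)$ as in (P3). Then $t\notin A$, and by Claim~1, $t$ is not an interior point of $g^{-1}(z)$. So $t\in\acl(Az)$ by (P1).

\smallskip
\textbf{Claim 2.} For any $f$ and $x$ as above, $v(q_f)$ is constant on $P$.

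\emph{Proof of Claim 2.} If $f(x)\in A$, then $f$ is constant on $P$ by homogeneity. So assume $f(x)\notin A$. By Claim~1 and homogeneity, $f$ is not constant near any point of $P$.

We check that $f$ is injective on $P$. Suppose that $y,y'\in P$ lie in the same fiber. Both belong to the finite set $Y$ of non-interior points of that fiber. Homogeneity gives $\rv(y-Y)=\rv(y'-Y)$, and hence $y=y'$ by \cite[Lemma~2.15]{Hal}.

Now let $y\ne y'$ be points of $P$, and let $D\subseteq P$ be the smallest closed ball containing them. Choose $t$ with $v(t)=-v(q_f(y,y'))$ and $\rv(t)\notin\rv(\acl(Ax))$. Then $P\cap\acl(At)=\emptyset$. Indeed, for $z$ in this intersection, exchange and (P3) would give $t=g(z)$ with $g$ definable over $A\cup\RV$. Homogeneity would then give $\rv(t)=\rv(g(x))\in\rv(\acl(Ax))$.

Apply (3), over $At$, to the graph of $tf$. By what we just showed, $\pi(S_0)$ misses $D$. So Lemma~\ref{lem:graph} applies on the ball $D\times E$ containing $(y,tf(y))$ and $(y',tf(y'))$. In case ($\beta$), injectivity would force $h(tf(y))=y$ and $h(tf(y'))=y'$. This contradicts $v(tf(y)-tf(y'))=v(y-y')$. Hence ($\alpha$) holds, with a non-zero residue, and $v(q_f)$ is constant on $D$. Any finitely many points of $P$ lie in such a ball $D$, which proves Claim~2.

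\smallskip
Suppose that (T1) failed for every finite $C\subseteq A$. By saturation, there would be a closed ball disjoint from $A$ on which $v(q_f)$ is not constant. This ball lies in the set $P$ associated with any of its points, contradicting Claim~2.
\end{proof}

\section{Whitney stratifications of initial degenerations}\label{sect:whit}

Let $K_1$ be a non-principal ultrapower of $\bbC$ over $\mathbb N$, valued by the ring of elements of bounded absolute value. We use the following result of Halupczok \cite[Proposition~7.10 and the proof of Theorem~7.11]{Hal}. Suppose that a constructible partition of $\bbC^n$ becomes, over $K_1$, a t-stratification (in the sense of \cite{Hal}) reflecting a constructible set $X$. Then it is a Whitney stratification, and $X$ is a union of connected components of strata. The idea of passing from a t-stratification to a stratification of a limit set is due to Garc\'ia Ram\'irez \cite{Gar1}, who treats ordinary tangent cones in the real case.

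\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $K=K_1((s^{\bbQ}))$ be the Hahn field, let $\cO'$ be its $s$-adic valuation ring, and let $r\colon\cO'\to K_1$ be the residue map. Give $K$ the composite $v$ of the $s$-adic valuation with the valuation of $K_1$. Apply Corollary~\ref{cor:alg} to $X(K)$, with $A=\bbC$ and $g_1=\mathrm{id}$. We obtain closed subvarieties $Y_d\subseteq\bbC^n$ with $S_{\le d}=Y_d(K)$.

Fix $a$ and $w$, and put $g(x)=a+(s^{w_1}x_1,\dots,s^{w_n}x_n)$. For every closed subvariety $Y\subseteq\bbC^n$, we have $\dim Y^{a,w}\le\dim Y$ and
\begin{equation}\label{eq:init}
r\big(g^{-1}(Y(K))\cap\cO'^{\,n}\big)=Y^{a,w}(K_1).
\end{equation}
This is the usual lifting of points from the special fiber: the family defining $Y^{a,w}$ is flat over the $s$-line, and $K$ is algebraically closed.

Let $B_1\subseteq K_1^n$ be a ball disjoint from $Y_{d-1}^{a,w}(K_1)$. Then $B=r^{-1}(B_1)$ is a ball in $K^n$. By \eqref{eq:init}, the box $g(B)$ lies in $S_{\ge d}$. So on $B$, the sets $g^{-1}(X(K))$ and $g^{-1}(Y_j(K))$ have a common straightener $\phi$ along a $d$-dimensional space $V$.

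Being an isometry, $\phi$ permutes the fibers of $r$. It therefore induces a risometry $\phi_1$ of $B_1$. By \eqref{eq:init}, $\phi_1$ straightens $X^{a,w}(K_1)$ and all the $Y_j^{a,w}(K_1)$ along the $d$-dimensional space $r(V\cap\cO'^{\,n})$. Moreover, $\phi_1$ is definable in the valued field $K_1$. This follows from the elimination of field quantifiers for the $s$-adic valuation \cite{Pas}, which permits extra structure on the residue field.

Thus the sets $Y_d^{a,w}\setminus Y_{d-1}^{a,w}$ form a t-stratification of $K_1^n$ reflecting $X^{a,w}$. To match the convention of \cite{Hal}, move one point of $\bbC^n$ into the lowest stratum. The result quoted above then gives our assertions away from that point. They are local, so two different choices of the point complete the proof.
\end{proof}

\section{Open questions}\label{sect:open}

\subsection{More regular straighteners}
Lemma~\ref{lem:generic} does not depend on the notion of triviality used on balls. Does it also give versions for all boxes of the finer stratifications in \cite{CH}? This could lead to Lipschitz stratifications whose constant is uniform under all diagonal changes of coordinates.

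\subsection{Small residue characteristic}
Our results require the residue characteristic to be zero or sufficiently large. In a fixed field of mixed characteristic, one can ask for $d$-translatability on those boxes whose dilation by a fixed factor still lies in $S_{\ge d}$. We have not proved this.

\end{document}
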